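\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[$W^{1,q}$-estimates for equations of Schr\"odinger type]
{A short proof of the $W^{1,q}$-estimates for quasi-linear elliptic equations of Schr\"odinger type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35J10, 35J92; Secondary 35J25, 35B65}
\keywords{Schr\"odinger operator; $p$-Laplacian; gradient estimate}

\begin{abstract}
We give a short proof of the interior and boundary $W^{1,q}$-estimates of Lee and Ok for equations of $p$-Laplacian type with a reverse H\"older potential, small BMO coefficients and a Reifenberg flat boundary. One test function and Sobolev's inequality reduce the theorem, in its whole range of exponents, to a single application of the known estimate for equations without potential. The reduction needs no comparison problem, no exit time argument and no theory of Muckenhoupt weights.
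\end{abstract}

\maketitle

\section{\bf Introduction}

This paper concerns the $L^q$-integrability, up to the boundary, of the gradient of solutions to equations modelled on
$$
-\dv(|Du|^{p-2}Du)+V|u|^{p-2}u=-\dv(|F|^{p-2}F),
$$
where $1<p<\infty$ and $V\geq0$. For $p=2$ this is the stationary Schr\"odinger equation, whose $L^q$-theory goes back to Shen \cite{Sh}. For potentials in the reverse H\"older class $\mathcal B_\gamma$ with $\frac n2\leq\gamma<n$, he proved that $\|Du\|_{L^q(\mr^n)}\leq c\|F\|_{L^q(\mr^n)}$ for $(\gamma^*)'\leq q\leq\gamma^*$, where $\gamma^*=\frac{n\gamma}{n-\gamma}$. Smaller values of $\gamma$ were treated by Auscher \& Ben Ali \cite{AB}. Lee \& Ok \cite{LO2} obtained a nonlinear counterpart of Shen's estimate on non-smooth domains, and our aim is to give a simpler proof of their theorem.

The setting is the Dirichlet problem
\begin{equation}\label{maineq}
\left\{\begin{array}{rcll}
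-\dv\ba(x,Du)+V|u|^{p-2}u&=&-\dv(|F|^{p-2}F)&\text{in }\Omega,\\
u&=&0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
on a bounded open set $\Omega\subset\mr^n$, $n\geq2$, with $F\in L^p(\Omega;\mr^n)$. Throughout, $\ba:\mr^n\times\mr^n\to\mr^n$ is a Carath\'eodory function, differentiable in $\xi\neq0$, such that
\begin{equation}\label{structure}
|\ba(x,\xi)|+|D_\xi\ba(x,\xi)||\xi|\leq L|\xi|^{p-1},
\qquad
D_\xi\ba(x,\xi)\zeta\cdot\zeta\geq\nu|\xi|^{p-2}|\zeta|^2
\end{equation}
for a.e.\ $x$, all $\xi\neq0$ and all $\zeta$, where $0<\nu\leq1\leq L$. Integration along the segment from $0$ to $\xi$ gives
\begin{equation}\label{coercive}
\ba(x,\xi)\cdot\xi\geq\tfrac{\nu}{p-1}|\xi|^p.
\end{equation}
The potential $V:\mr^n\to[0,\infty)$ lies in $\mathcal B_\gamma$. This means that $V\in L^\gamma_{loc}(\mr^n)$ and that, for some constant $b_\gamma$,
\begin{equation}\label{RH}
\left(\frac1{|B|}\int_BV^\gamma\,dx\right)^{\frac1\gamma}\leq\frac{b_\gamma}{|B|}\int_BV\,dx
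\quad\text{for all balls }B\subset\mr^n.
\end{equation}
As in \cite{LO2}, we take $\gamma\in[\frac np,n)$ if $p<n$ and $\gamma\in(1,n)$ if $p\geq n$. Equivalently,
\begin{equation}\label{gamma}
1<\gamma<n\quad\text{and}\quad p\gamma\geq n.
\end{equation}
A weak solution of \eqref{maineq} is a function $u\in W^{1,p}_0(\Omega)$ such that
\begin{equation}\label{weak}
\int_\Omega\ba(x,Du)\cdot D\varphi\,dx+\int_\Omega V|u|^{p-2}u\varphi\,dx
=\int_\Omega|F|^{p-2}F\cdot D\varphi\,dx
\end{equation}
for all $\varphi\in W^{1,p}_0(\Omega)$. The theorem of Lee and Ok is a scale invariant local form of the implications
\begin{alignat*}{2}
F\in L^q\ &\Longrightarrow\ Du\in L^q&\qquad&\text{for }p\leq q<\gamma^*(p-1),\\
F\in L^q\ &\Longrightarrow\ V^{\frac1p}u\in L^q&&\text{for }p\leq q<p\gamma.
\end{alignat*}

For $V\equiv0$ the gradient estimate belongs to the nonlinear Calder\'on--Zygmund theory of Iwaniec \cite{Iw}, DiBenedetto \& Manfredi \cite{DM} and Caffarelli \& Peral \cite{CP}; see \cite{BR,LO1,MP} for Reifenberg flat domains. The proof in \cite{LO2} takes this theory as known, in a version that also allows non-divergence data, and the work lies in handling the potential. It establishes reverse H\"older inequalities for the homogeneous Schr\"odinger equation, using local boundedness and the $A_\infty$ property of $V$. It then compares $u$ with homogeneous solutions on balls chosen by the exit time method of Acerbi \& Mingione \cite{AM}, integrates over level sets, and treats $q\geq p\gamma$ in a further step. Tran, Nguyen \& Nguyen \cite{TNN} derived Lorentz estimates from the same reverse H\"older inequalities by means of fractional maximal functions. In \cite{LO3}, Lee \& Ok found a proof that avoids the Fefferman--Phong inequality. It also covers larger balls, smaller $\gamma$ and more general lower order terms, which we do not consider here. That proof again starts from \cite{LO1} and passes through reverse H\"older inequalities for homogeneous solutions and comparison estimates.

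We work with $u$ alone. Since $V\geq0$, the potential can be discarded whenever the test function has the sign of $u$. One such test function shows that $u$ already has the integrability which Sobolev's embedding would give if $Du$ were known to lie in $L^q$, namely $L^{q^*}$ if $q<n$ and every $L^s$, $s<\infty$, if $q\geq n$. By H\"older's inequality, this is enough to bound $V^{1/p}u$ in $L^q$ and to write $V|u|^{p-2}u$ as the divergence of a field in $L^{q/(p-1)}$. We absorb that field into $F$ and apply the estimate for $V\equiv0$ once. There is no bootstrap, so the critical case $\gamma=\frac np$ requires no special treatment.

The individual tools are classical, and our contribution is the observation that they suffice. Testing with truncated powers of the solution comes from Moser \cite{Mo} and Brezis \& Kato \cite{BK}. Without potential, $L^{q^*}$-summability is due to Stampacchia \cite{St} for linear equations; for local nonlinear versions see Giachetti \& Porzio \cite{GP}. The sign of $V$ is used in the same way, for homogeneous equations, in \cite{LO3}. The lower order term is also regarded as a datum in the last step of \cite{LO2}, where its integrability is supplied by the exit time argument.

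Section~\ref{secmain} contains the statements and Section~\ref{secpre} the tools. The integrability of $u$ is proved in Section~\ref{secint}, and the $L^q$-estimates in Section~\ref{secproof}.

\section{\bf Main result}\label{secmain}

Let $B_r(y)$ be the open ball of radius $r$ about $y$, and let $\Omega_r(y)=\Omega\cap B_r(y)$. We omit $y$ when it is the origin. The symbol $\fint_U$ stands for the mean over $U$, and $m'=\frac m{m-1}$. The indicator $\chi_{\{q<p\gamma\}}$ equals $1$ if $q<p\gamma$ and $0$ otherwise. The functions $u$ and $F$ are extended by zero outside $\Omega$, so that $u\in W^{1,p}(\mr^n)$.

\begin{definition}
The nonlinearity $\ba$ is \emph{$(\delta,R)$-vanishing} if every ball $B$ of radius at most $R$ satisfies
$$
\fint_B\ \sup_{\xi\neq0}\frac{|\ba(x,\xi)-\fint_B\ba(z,\xi)\,dz|}{|\xi|^{p-1}}\,dx\leq\delta.
$$
\end{definition}

\begin{definition}
Let $0<\delta<\frac18$. The domain $\Omega$ is \emph{$(\delta,R)$-Reifenberg flat} if for each $z\in\partial\Omega$ and $0<\rho\leq R$ there is a unit vector $e$ with
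$$
\{x\in B_\rho(z):(x-z)\cdot e>\delta\rho\}\subset\Omega_\rho(z)
\subset\{x\in B_\rho(z):(x-z)\cdot e>-\delta\rho\}.
$$
\end{definition}

Such a domain satisfies
\begin{equation}\label{density}
|\Omega_\rho(y)|\geq5^{-n}|B_\rho|\quad\text{for }y\in\overline\Omega,\ 0<\rho\leq R.
\end{equation}
Indeed, either $B_{\rho/2}(y)\subset\Omega$, or $B_{\rho/2}(y)$ contains a point $z\in\partial\Omega$. In the latter case $\Omega_{\rho/2}(z)$ contains a ball of radius $(1-\delta)\rho/4>\rho/5$.

The following is \cite[Theorem 2.3]{LO2}.

\begin{theorem}\label{mainthm}
Assume \eqref{structure}, let $V\in\mathcal B_\gamma$ with $\gamma$ as in \eqref{gamma}, and let $p\leq q<\gamma^*(p-1)$. There is $\delta=\delta(n,p,q,L,\nu)\in(0,\frac18)$ with the following property. Suppose that $\ba$ is $(\delta,R)$-vanishing and $\Omega$ is $(\delta,R)$-Reifenberg flat for some $R>0$, and let $u$ be a weak solution of \eqref{maineq}. If $x_0\in\overline\Omega$ and $0<r\leq\frac R4$ satisfy
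\begin{equation}\label{small}
(4r)^{p-\frac n\gamma}\|V\|_{L^\gamma(\Omega_{4r}(x_0))}\leq1,
\end{equation}
then
\begin{equation}\label{mainest}
\begin{split}
&\left(\fint_{\Omega_r(x_0)}|Du|^q+\chi_{\{q<p\gamma\}}\big[V^{\frac1p}|u|\big]^q\,dx\right)^{\frac1q}\\
&\qquad\leq c\left(\fint_{\Omega_{4r}(x_0)}|Du|^p+V|u|^p\,dx\right)^{\frac1p}
+c\left(\fint_{\Omega_{4r}(x_0)}|F|^q\,dx\right)^{\frac1q},
\end{split}
\end{equation}
where $c=c(n,p,q,\gamma,L,\nu,b_\gamma)$.
\end{theorem}

\begin{remark}
Our $\delta$ is the one required by the equation without potential. In \cite{LO2}, $\delta$ is chosen after $q$ and is written as $\delta(n,p,L,\nu)$, while Step 4 of the proof there makes it depend also on $q$, $\gamma$ and $b_\gamma$. Some dependence on the exponents is unavoidable, by Meyers' example \cite{Me}. Take $n=p=2$, $\Omega=B_1$, $V\equiv1$, $\frac12<\theta<1$ and
$$
\ba(x,\xi)=A(x)\xi,\qquad A(x)=\theta^2I+(1-\theta^2)\frac{x\otimes x}{|x|^2}.
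$$
Then $u=|x|^{\theta-1}x_1-x_1$ solves \eqref{maineq} with the bounded field $F=-Ae_1-e_1\int_0^{x_1}u(\tau,x_2)\,d\tau$. For any given $\delta$, the hypotheses on $\ba$ and $\Omega$ hold if $1-\theta$ and $R$ are small. However, $Du\notin L^q$ near the origin for $q=\frac2{1-\theta}$, and this $q$ is admissible when $\gamma$ is close to $2$.
\end{remark}

The global estimate follows as usual.

\begin{corollary}\label{maincor}
Under the hypotheses of Theorem~\ref{mainthm}, let $\tilde R\in(0,R]$ be such that \eqref{small} holds with $4r=\tilde R$ for every $x_0\in\overline\Omega$. Then
$$
\|Du\|_{L^q(\Omega)}+\chi_{\{q<p\gamma\}}\|V^{\frac1p}u\|_{L^q(\Omega)}
\leq c\left(\frac{\operatorname{diam}\Omega}{\tilde R}\right)^{n(\frac1p-\frac1q)}\|F\|_{L^q(\Omega)},
$$
where $c=c(n,p,q,\gamma,L,\nu,b_\gamma)$.
\end{corollary}

When $p\gamma>n$ one may take $\tilde R=\min\{R,\|V\|_{L^\gamma(\Omega)}^{-\gamma/(p\gamma-n)}\}$. This gives the estimate reached in the proof of \cite[Corollary 2.6]{LO2}.

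\section{\bf Preliminaries}\label{secpre}

\subsection{Gradient estimates for equations without potential}\ \\
The only regularity result that we quote is the local Calder\'on--Zygmund estimate for equations with no lower order term.

\begin{theorem}\label{CZ}
Assume \eqref{structure} and let $p<q<\infty$. There are $\delta\in(0,\frac18)$ and $c>0$, depending only on $n,p,q,L,\nu$, with the following property. Let $\ba$ be $(\delta,R)$-vanishing, $\Omega$ be $(\delta,R)$-Reifenberg flat, $x_0\in\overline\Omega$ and $0<r\leq\frac R2$. If $H\in L^q(\Omega_{2r}(x_0);\mr^n)$ and $v\in W^{1,p}_0(\Omega)$ satisfies
$$
-\dv\ba(x,Dv)=-\dv(|H|^{p-2}H)\quad\text{weakly in }\Omega_{2r}(x_0),
$$
then
$$
\left(\fint_{\Omega_r(x_0)}|Dv|^q\,dx\right)^{\frac1q}
\leq c\left(\fint_{\Omega_{2r}(x_0)}|Dv|^p\,dx\right)^{\frac1p}
+c\left(\fint_{\Omega_{2r}(x_0)}|H|^q\,dx\right)^{\frac1q}.
$$
\end{theorem}

Global estimates of this kind are proved in \cite{BR,MP}. The local form above is the special case of the estimates of \cite{LO1} in which the non-divergence datum vanishes. Those estimates, with that datum included, are the ones quoted without proof in \cite[Section 3.2]{LO2}. The statement is invariant under dilations, so the customary normalization $R<1$ is immaterial.

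\subsection{Auxiliary lemmas}\ \\
We use Sobolev's inequality on a ball $B$ in the form
\begin{equation}\label{sobolev}
\|v\|_{L^\ell(B)}\leq c\|Dv\|_{L^m(B)},
\qquad1\leq\ell,m<\infty,\quad\tfrac1\ell\geq\tfrac1m-\tfrac1n.
\end{equation}
It holds for $v\in W^{1,m}_0(B)$, and for $v\in W^{1,m}(B)$ with mean zero. The constant depends on $n,\ell,m$ and the radius, which will be $2$ or $4$.

The first lemma is an inequality of Fefferman--Phong type; compare \cite{Fe}, \cite{Sh} and \cite[Lemma 4.1]{LO2}. Because $p\gamma\geq n$, it follows directly from \eqref{sobolev}. The bound for $\int V|v-\bar v|^p$ used in the proof is also noted in \cite[Section 1]{TNN}.

\begin{lemma}\label{FP}
Let $V\in\mathcal B_\gamma$ with $\gamma$ as in \eqref{gamma}, and put $M=\|V\|_{L^\gamma(B_4)}$. Then every $v\in W^{1,p}(B_4)$ satisfies
$$
\min\{M,1\}\int_{B_4}|v|^p\,dx\leq c(n,p,\gamma,b_\gamma)\int_{B_4}|Dv|^p+V|v|^p\,dx.
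$$
\end{lemma}

\begin{proof}
Let $\bar v$ be the mean of $v$ over $B_4$. By \eqref{RH} and H\"older's inequality,
$$
M|\bar v|^p\leq c\int_{B_4}V|\bar v|^p\,dx
\leq c\int_{B_4}V|v|^p\,dx+cM\|v-\bar v\|_{L^{p\gamma'}(B_4)}^p.
$$
Since $\frac1{p\gamma'}=\frac1p-\frac1{p\gamma}\geq\frac1p-\frac1n$, inequality \eqref{sobolev} bounds $v-\bar v$ in both $L^{p\gamma'}(B_4)$ and $L^p(B_4)$ by $c\|Dv\|_{L^p(B_4)}$. Hence
$$
M\int_{B_4}|v|^p\,dx\leq c\int_{B_4}V|v|^p\,dx+cM\int_{B_4}|Dv|^p\,dx.
$$
Now divide by $\max\{M,1\}$.
\end{proof}

The second lemma is the familiar dual form of \eqref{sobolev}.

\begin{lemma}\label{dual}
Let $1<t,\sigma<\infty$ with $\frac1t\leq\frac1\sigma+\frac1n$. For each $f\in L^t(B_2)$ there is $G\in L^\sigma(B_2;\mr^n)$ such that $\|G\|_{L^\sigma(B_2)}\leq c(n,t,\sigma)\|f\|_{L^t(B_2)}$ and
$$
\int_{B_2}f\varphi\,dx=\int_{B_2}G\cdot D\varphi\,dx
\quad\text{for all }\varphi\in W^{1,\sigma'}_0(B_2).
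$$
\end{lemma}

\begin{proof}
As $\frac1{t'}\geq\frac1{\sigma'}-\frac1n$, we have $|\int f\varphi\,dx|\leq c\|f\|_{L^t}\|D\varphi\|_{L^{\sigma'}}$ by \eqref{sobolev}. Extend the functional $D\varphi\mapsto\int f\varphi\,dx$ to $L^{\sigma'}(B_2;\mr^n)$ by the Hahn--Banach theorem, and let $G$ represent the extension.
\end{proof}

\section{\bf Integrability estimates for solutions}\label{secint}

The next estimate takes the place of the comparison and exit time arguments. It uses only the sign of $V$, and no regularity of $\partial\Omega$ or of $x\mapsto\ba(x,\xi)$.

\begin{lemma}\label{int}
Let $p<q<\infty$ and $1\leq s<\infty$ with $\frac1s\geq\frac1q-\frac1n$. If $u$ is a weak solution of \eqref{maineq} and $F\in L^q(B_4;\mr^n)$, then
$$
\|u\|_{L^s(B_2)}\leq c\big(\|u\|_{W^{1,p}(B_4)}+\|F\|_{L^q(B_4)}\big),
\qquad c=c(n,p,q,s,L,\nu).
$$
\end{lemma}

\begin{proof}
For $p\geq n$ this is Sobolev's embedding, so let $p<n$. If $q\geq n$, we replace $q$ by an exponent in $(p,n)$ so close to $n$ that $\frac1s\geq\frac1q-\frac1n$ still holds. After increasing $s$, we may therefore assume that $p<q<n$ and $\frac1s=\frac1q-\frac1n$. Set
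$$
\beta:=\left(1-\frac pn\right)s>p,\qquad\alpha:=\beta-p,\qquad u_k:=\min\{|u|,k\}\quad(k>0).
$$
Fix $\eta\in C^\infty_0(B_4)$ with $0\leq\eta\leq1$, $\eta=1$ on $B_2$ and $|D\eta|\leq1$. The integrals below are taken over $\{\eta>0\}$, and the norms over $B_4$.

The map $\tau\mapsto\min\{|\tau|,k\}^\alpha\tau$ is Lipschitz and piecewise $C^1$, and it vanishes at $0$. Thus $\varphi:=\eta^{n\beta}u_k^\alpha u$ lies in $W^{1,p}_0(\Omega)$, and
$$
D\varphi=(1+\alpha\chi_{\{|u|<k\}})\,\eta^{n\beta}u_k^\alpha Du+n\beta\,\eta^{n\beta-1}u_k^\alpha u\,D\eta.
$$
We insert $\varphi$ in \eqref{weak} and drop the term $V|u|^{p-2}u\varphi\geq0$. By \eqref{structure} and \eqref{coercive},
$$
\int\eta^{n\beta}u_k^\alpha|Du|^p\,dx
\leq c\int\eta^{n\beta}u_k^\alpha\left(|F|^{p-1}|Du|+\big(|Du|^{p-1}+|F|^{p-1}\big)\frac{|u|}\eta\right)dx.
$$
The left side is finite, so Young's inequality yields
\begin{equation}\label{caccio}
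\int\eta^{n\beta}u_k^\alpha|Du|^p\,dx
\leq c\int\eta^{n\beta}u_k^\alpha\left(|F|^p+\frac{|u|^p}{\eta^p}\right)dx.
\end{equation}

Define $w\geq0$ by $w^\beta=\eta^{n\beta}u_k^\alpha|u|^p$. Then $w^{\beta/p}=\eta^{n\beta/p}u_k^{\alpha/p}|u|$ lies in $W^{1,p}_0(B_4)$, and $\frac\beta p\cdot\frac{np}{n-p}=s$. Hence $w\in L^s(B_4)$, and \eqref{sobolev} and \eqref{caccio} give
$$
\|w\|_{L^s}^\beta\leq c\int|D(w^{\beta/p})|^p\,dx
\leq c\int\eta^{n\beta}u_k^\alpha|F|^p\,dx+c\int\eta^{-p}w^\beta\,dx.
$$
From $\eta^nu_k\leq w\leq\eta^n|u|$ we get
$$
\eta^{n\beta}u_k^\alpha\leq w^{\beta-p}
\qquad\text{and}\qquad
\eta^{-p}w^\beta\leq w^{\beta-\frac pn}|u|^{\frac pn}.
$$
Moreover, $\frac\beta s=1-\frac pn$ implies
$$
\frac{\beta-p}s+\frac pq=1
\qquad\text{and}\qquad
\frac{\beta-p/n}s+\frac1n<1.
$$
H\"older's inequality therefore shows that
$$
\|w\|_{L^s}^\beta\leq c\|w\|_{L^s}^{\beta-p}\|F\|_{L^q}^p+c\|w\|_{L^s}^{\beta-\frac pn}\|u\|_{L^p}^{\frac pn}.
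$$
As $\|w\|_{L^s}$ is finite, it follows that $\|w\|_{L^s}\leq c(\|F\|_{L^q}+\|u\|_{L^p})$, with $c$ independent of $k$. Since $u_k\leq w$ on $B_2$, we conclude by letting $k\to\infty$.
\end{proof}

\section{\bf $L^q$-estimates}\label{secproof}

\subsection{Proof of Theorem~\ref{mainthm}}\ \\
For $q=p$ the estimate follows from \eqref{density}. Let $q>p$, assume that the right side of \eqref{mainest} is finite, and take $\delta$ from Theorem~\ref{CZ}.

\medskip
\textit{Step 1. Scaling.}
Replace $\Omega$ and $R$ by $(\Omega-x_0)/r$ and $R/r$, and replace $u$, $V$, $F$, $\ba$ by
$$
r^{-1}u(x_0+rx),\qquad r^pV(x_0+rx),\qquad F(x_0+rx),\qquad\ba(x_0+rx,\xi).
$$
This preserves the equation, the hypotheses, the constants $L,\nu,b_\gamma$ and both sides of \eqref{mainest}. So we may assume that $x_0=0$ and $r=1$. Then \eqref{small} and \eqref{gamma} give
$$
\mu:=\|V\|_{L^\gamma(\Omega_4)}\leq\min\{\|V\|_{L^\gamma(B_4)},1\}.
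$$
Put
$$
E:=\|Du\|_{L^p(\Omega_4)}+\|V^{\frac1p}u\|_{L^p(\Omega_4)}+\|F\|_{L^q(\Omega_4)}.
$$
By \eqref{density}, it suffices to show that $\|Du\|_{L^q(\Omega_1)}\leq cE$, and that $\|V^{1/p}u\|_{L^q(\Omega_1)}\leq cE$ if $q<p\gamma$.

\medskip
\textit{Step 2. Choice of the exponent.}
There is $s=s(n,p,q,\gamma)\in(1,\infty)$ with $\frac1s\geq\frac1q-\frac1n$ such that
\begin{gather}
\frac1t:=\frac1\gamma+\frac{p-1}s\leq\frac{p-1}q+\frac1n,\qquad t>1,\label{exp1}\\
\frac1{p\gamma}+\frac1s\leq\frac1q\quad\text{if }q<p\gamma.\label{exp2}
\end{gather}
If $q<n$, take $\frac1s=\frac1q-\frac1n$. The first inequality in \eqref{exp1} and the inequality \eqref{exp2} both reduce to $p\gamma\geq n$, and $t>1$ because $\frac{p-1}q+\frac1n<\frac pq<1$. If $q\geq n$, any sufficiently large $s$ will do. Indeed, at $s=\infty$ the three inequalities hold strictly, since they read $q<\gamma^*(p-1)$, $\gamma>1$ and $q<p\gamma$.

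\medskip
\textit{Step 3. Estimate for $V^{1/p}u$.}
Lemmas~\ref{int} and \ref{FP}, together with the bound on $\mu$, yield
\begin{equation}\label{key}
\mu^{\frac1p}\|u\|_{L^s(B_2)}\leq c\mu^{\frac1p}\|u\|_{L^p(B_4)}+cE\leq cE.
\end{equation}
If $q<p\gamma$, then \eqref{exp2} and H\"older's inequality give
$$
\|V^{\frac1p}u\|_{L^q(\Omega_1)}\leq c\mu^{\frac1p}\|u\|_{L^s(B_2)}\leq cE.
$$

\medskip
\textit{Step 4. Estimate for $Du$.}
Let $f:=V|u|^{p-2}u$, which vanishes outside $\Omega$. By H\"older's inequality, $\mu\leq1$ and \eqref{key},
$$
\|f\|_{L^t(B_2)}\leq\mu\|u\|_{L^s(B_2)}^{p-1}
\leq\big(\mu^{\frac1p}\|u\|_{L^s(B_2)}\big)^{p-1}\leq cE^{p-1}.
$$
In view of \eqref{exp1}, Lemma~\ref{dual} applies to $f$ with $\sigma=\frac q{p-1}$. Let $G$ be the resulting field, and define $H$ on $\Omega_2$ by
$$
|H|^{p-2}H=|F|^{p-2}F-G.
$$
Then
$$
\|H\|_{L^q(\Omega_2)}^{p-1}\leq\|F\|_{L^q(\Omega_2)}^{p-1}+\|G\|_{L^\sigma(B_2)}\leq cE^{p-1}.
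$$
Since $\sigma'<p$, we have $W^{1,p}_0(\Omega_2)\subset W^{1,\sigma'}_0(B_2)$. Hence \eqref{weak} gives
$$
-\dv\ba(x,Du)=-\dv(|H|^{p-2}H)\quad\text{weakly in }\Omega_2.
$$
By Theorem~\ref{CZ} and \eqref{density},
$$
\|Du\|_{L^q(\Omega_1)}\leq c\|Du\|_{L^p(\Omega_2)}+c\|H\|_{L^q(\Omega_2)}\leq cE,
$$
and the theorem is proved. \qed

\subsection{Proof of Corollary~\ref{maincor}}\ \\
Choose a maximal set of points $x_j\in\overline\Omega$ with mutual distances at least $\tilde R/4$. The balls $B_{\tilde R/4}(x_j)$ cover $\Omega$, and no point lies in more than $c(n)$ of the balls $B_{\tilde R}(x_j)$. We raise \eqref{mainest} to the power $q$ and sum over $j$. Using \eqref{density} and $q\geq p$, we find
\begin{multline*}
\int_\Omega|Du|^q+\chi_{\{q<p\gamma\}}\big[V^{\frac1p}|u|\big]^q\,dx\\
\leq c\tilde R^{\,n(1-\frac qp)}\left(\int_\Omega|Du|^p+V|u|^p\,dx\right)^{\frac qp}+c\int_\Omega|F|^q\,dx.
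\end{multline*}
The choice $\varphi=u$ in \eqref{weak}, with \eqref{coercive} and the inequalities of Young and H\"older, gives
$$
\int_\Omega|Du|^p+V|u|^p\,dx\leq c\int_\Omega|F|^p\,dx\leq c|\Omega|^{1-\frac pq}\|F\|_{L^q(\Omega)}^p.
$$
The corollary follows, because $c^{-1}\tilde R^n\leq|\Omega|\leq c(\operatorname{diam}\Omega)^n$. \qed

\begin{thebibliography}{99}

\bibitem{AM} Acerbi, E. and Mingione, G., \textit{Gradient estimates for a class of parabolic systems}, Duke Math. J. \textbf{136} (2007), 285--320.

\bibitem{AB} Auscher, P. and Ben Ali, B., \textit{Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials}, Ann. Inst. Fourier \textbf{57} (2007), 1975--2013.

\bibitem{BK} Brezis, H. and Kato, T., \textit{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. (9) \textbf{58} (1979), 137--151.

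\bibitem{BR} Byun, S. and Ryu, S., \textit{Global weighted estimates for the gradient of solutions to nonlinear elliptic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 291--313.

\bibitem{CP} Caffarelli, L. A. and Peral, I., \textit{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. \textbf{51} (1998), 1--21.

\bibitem{DM} DiBenedetto, E. and Manfredi, J., \textit{On the higher integrability of the gradient of weak solutions of certain degenerate elliptic systems}, Amer. J. Math. \textbf{115} (1993), 1107--1134.

\bibitem{Fe} Fefferman, C., \textit{The uncertainty principle}, Bull. Amer. Math. Soc. (N.S.) \textbf{9} (1983), 129--206.

\bibitem{GP} Giachetti, D. and Porzio, M. M., \textit{Local regularity results for minima of functionals of the calculus of variation}, Nonlinear Anal. \textbf{39} (2000), 463--482.

\bibitem{Iw} Iwaniec, T., \textit{Projections onto gradient fields and $L^p$-estimates for degenerated elliptic operators}, Studia Math. \textbf{75} (1983), 293--312.

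\bibitem{LO1} Lee, M. and Ok, J., \textit{Nonlinear Calder\'on--Zygmund theory involving dual data}, Rev. Mat. Iberoam. \textbf{35} (2019), 1053--1078.

\bibitem{LO2} Lee, M. and Ok, J., \textit{Interior and boundary $W^{1,q}$-estimates for quasi-linear elliptic equations of Schr\"odinger type}, arXiv:1912.06283.

\bibitem{LO3} Lee, M. and Ok, J., \textit{$L^q$-regularity for nonlinear elliptic equations with Schr\"odinger-type lower order terms}, arXiv:2108.13779.

\bibitem{MP} Mengesha, T. and Phuc, N. C., \textit{Global estimates for quasilinear elliptic equations on Reifenberg flat domains}, Arch. Ration. Mech. Anal. \textbf{203} (2012), 189--216.

\bibitem{Me} Meyers, N. G., \textit{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 189--206.

\bibitem{Mo} Moser, J., \textit{A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{13} (1960), 457--468.

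\bibitem{Sh} Shen, Z., \textit{$L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier \textbf{45} (1995), 513--546.

\bibitem{St} Stampacchia, G., \textit{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier \textbf{15} (1965), 189--258.

\bibitem{TNN} Tran, M.-P., Nguyen, T.-N. and Nguyen, G.-B., \textit{Lorentz gradient estimates for a class of elliptic $p$-Laplacian equations with a Schr\"odinger term}, arXiv:2009.12527.

\end{thebibliography}

\end{document}
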